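\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\allowdisplaybreaks

\title{Mean Waiting Time of Power of $d$ Load Balancing near Critical Load:\\ General Job Sizes and Finitely Many Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The LL($d,K$) policy sends a batch of $K$ jobs to the $K$ least loaded of $d$ sampled servers. Hellemans and Van Houdt showed that, for exponential job sizes and infinitely many servers, its mean waiting time divided by $-\log(1-\lambda)$ tends to $K/(d-K)$ as the load $\lambda$ tends to one. We remove both restrictions and determine the mean waiting time up to a vanishing additive error, for any finite mixture of these policies.

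In the mean field model with an arbitrary job size $X$ of mean one, the mean waiting time, whenever it is finite, equals $-\theta^{-1}\log(1-\lambda)+C_*+o(1)$. Here $\theta>0$ solves $A(1-\E[e^{-\theta X}])=\theta$, and $A$ is the number of probes per job.

For $N$ servers we assume only that $X$ has finite variance. When $N\to\infty$ and $\lambda\to1$ at any relative speed, the mean waiting time exceeds its mean field value by $(\log\nu-\psi(\nu))/\theta+o(1)$. Here $\psi$ is the digamma function and $\nu$ is an explicit multiple of $N(1-\lambda)$. In particular, the error of the mean field value vanishes if and only if $N(1-\lambda)\to\infty$.
\end{abstract}

\section{Introduction}

A dispatcher in a large server farm can reduce delays considerably by probing a few servers per job. Under SQ($d$) it picks the shortest of $d$ sampled queues \cite{Mitz}, and under LL($d$) it picks the one with the least work left \cite{HVH18}. The batch version LL($d,K$) gives one job to each of the $K$ least loaded sampled servers. Workload dependent policies of this kind are usually analysed in the mean field limit, where the number of servers $N$ tends to infinity at a fixed load $\lambda<1$. This limit is justified in \cite{BLP,SS}.

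Hellemans and Van Houdt \cite{HVH} studied the mean field waiting time $W_\lambda$ close to critical load. With exponential job sizes the workload distribution solves an ordinary differential equation (ODE). Their main theorem gives the leading term of the integral of its solution under seven assumptions. For LL($d,K$), and for mixtures of LL($d$) policies, it yields
\[
\lim_{\lambda\to1^-}-\frac{\E[W_\lambda]}{\log(1-\lambda)}=\frac1{A-1},
\]
where $A$ is the number of probes per job. They point to two questions that their method leaves open: job sizes that are not exponential, and a load that tends to one together with $N$. This paper answers both.

We first show that for any job size $X$ with mean one,
\begin{equation}\label{eq:intro1}
\E[W_\lambda]=\frac1\theta\log\frac1{1-\lambda}+C_*+o(1),\qquad\text{where}\quad A\bigl(1-\E[e^{-\theta X}]\bigr)=\theta,
\end{equation}
unless $\E[W_\lambda]$ is infinite for every $\lambda$. Our main result concerns the stationary waiting time $W_{N,\lambda}$ with $N$ servers. If $\E[X^2]<\infty$, then along every sequence with $N\to\infty$ and $\lambda\to1$,
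\begin{equation}\label{eq:intro2}
\E[W_{N,\lambda}]=\frac1\theta\log\frac1{1-\lambda}+C_*+\frac{\log\nu-\psi(\nu)}{\theta}+o(1),\qquad \nu=\frac{2N(1-\lambda)}{\theta\sigma^2},
\end{equation}
where $\sigma^2=\E[X^2]+K-1$ for LL($d,K$). The error is additive even when $\nu\to0$, in which case the last term grows like $\sigma^2/(2N(1-\lambda))$. Deterministic and other arithmetic job sizes are included.

The closest work on the joint limit is that of Kalimulina \cite{Kal}, who considers SQ($d$) with exponential work at the load $\lambda=1-1/N$. She shows that the centred empirical distribution stays random, is determined by its mean, and that this mean moves as a slow diffusion. The same separation of time scales underlies \eqref{eq:intro2}, although the policy, the range of loads and the estimates are different. For exponential job sizes and $K=1$, finite redundancy systems have product form solutions \cite{ABV,Gar}, which we do not use.

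The limiting shape of the workloads is a travelling wave of a particle system without boundary, introduced by Greenberg, Shenker and Stolyar \cite{GSS}. Stolyar \cite{St1} proved that the wave exists for jumps of finite variance, and that it is unique and attracting when the jumps have a positive density. In \cite{St2} he proved that the stationary laws of that system concentrate on the wave. See \cite{JS} for an approach to such waves through distributional equations. These papers do not treat the boundary at zero workload, which is what fixes the position of the wave here. Our stationary test functions follow the drift and transform methods of \cite{ES,HLM}.

The proof rests on two observations. First, adding $e^{-\theta v}/\theta$ to each workload $v$ removes the idle servers from the drift of the total work. What replaces them is a functional of the bulk of the workloads, which can be averaged. Second, the system is monotone, so the workloads remain close together even after the stationary law is biased towards low states. This is what allows us to treat arbitrarily small $N(1-\lambda)$ with only two moments.

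Section~\ref{sec:general} describes the model, states the results and proves \eqref{eq:intro1}. Section~\ref{sec:finite} proves \eqref{eq:intro2}, and Section~\ref{sec:concl} concludes. Two longer proofs are in the Appendix.

\section{General Result}\label{sec:general}

\subsection{The Model and the Integral Equation}

There are $N$ first-come-first-served servers of unit speed. Job sizes are i.i.d.\ copies of $X>0$, with $\E[X]=1$ and $\bar G(x)=\P(X>x)$. We write $X_e$ for a variable with density $\bar G$, and $\bar G_e(x)=\P(X_e>x)$.

A policy is a probability vector $(p_{d,K})$ on finitely many pairs $1\le K\le d$, and $N$ is at least the largest $d$. Batches of type $(d,K)$ arrive according to a Poisson process of rate $\lambda Np_{d,K}/K$. Such a batch samples $d$ distinct servers uniformly and gives one job to each of the $K$ least loaded. We set
\[
A=\sum p_{d,K}\frac dK,\qquad \sigma^2=\E[X^2]+\sum p_{d,K}(K-1),
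\]
and assume $A>1$. For $\lambda<1$ the workload process is positive recurrent, with regenerations when the system empties \cite{SS}.

In a large system, a server at quantile $u$ receives jobs at rate $\lambda a(u)$, where
\[
a(u)=\sum p_{d,K}\frac dK\,\P\bigl(\mathrm{Bin}(d-1,u)\le K-1\bigr).
\]
Put $H(u)=\int_0^ua$ and $T(u)=1-H(1-u)$. The polynomial $a$ is strictly decreasing on $[0,1]$, with $a(0)=A$ and $H(1)=1$. Moreover $T(u)\asymp u^{r_0}$ on $[0,1]$, where $r_0=\min\{d-K+1:p_{d,K}>0\}$.

For fixed $\lambda$, the stationary empirical workload distribution converges to a deterministic cdf $F=1-\bar F$ as $N\to\infty$ \cite[Theorem 1]{SS}. Balancing the crossings of level $w\ge0$ gives
\begin{equation}\label{eq:MF}
\bar F(w)=y\,\bar G_e(w)+\rho\int_0^wT(\bar F(u))\,\bar G(w-u)\,du
\end{equation}
with $y=\rho=\lambda$; for LL($d$) this is \cite[Theorem 4.1]{HVH18}. The mean field waiting time has cdf $H(F)$, so that $\E[W_\lambda]=\int_0^\infty T(\bar F(w))\,dw$. Our proofs about the mean field model use only \eqref{eq:MF}.

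We allow general parameters $0<\rho\le y\le1$ with $\rho<1$. For exponential job sizes, \eqref{eq:MF} is then the ODE $\bar F'=\rho T(\bar F)-\bar F$ with $\bar F(0)=y$.

\subsection{Statement \& Application of the Main Results}

Let $\theta$ be the unique positive solution of $A(1-\E[e^{-\theta X}])=\theta$, and let $R(u)=u-H(u)/A$.

\begin{theorem}\label{thm:MF}
Let $H:[0,1]\to[0,1]$ be any concave $C^2$ function with $H(0)=0$, $H(1)=1$ and $A=H'(0)>1$. Let $\bar F$ be the $[0,1]$-valued solution of \eqref{eq:MF}, and put $\eps_*=1-y+(y-\rho)/A$. The following hold as $\rho\to1^-$.
\begin{enumerate}
\item[(a)] There is exactly one cdf $\phi$ on $\R$ with $\phi(x)=O(e^{\theta x})$ and
\begin{equation}\label{eq:wave}
\phi(x)=\E[H(\phi(x-X_e))],\qquad \int_\R\theta e^{-\theta x}R(\phi(x))\,dx=1 .
\end{equation}
For every $x$ we have $F(x-\theta^{-1}\log\eps_*)\to\phi(x)$.
\item[(b)] If $\E[X^2]<\infty$, then $\phi$ has a finite mean $\mu$, and $\int_0^\infty\bar F=-\theta^{-1}\log\eps_*+\mu+o(1)$.
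\item[(c)] Suppose $T(u)\asymp u^{r_0}$ with $r_0\ge1$. If $\int_0^\infty\bar G_e^{\,r_0}<\infty$, then the cdf $H(\phi)$ has a finite mean $C_*$, and
\[
\int_0^\infty T(\bar F)=-\theta^{-1}\log\eps_*+C_*+o(1).
\]
Otherwise this integral is infinite for all $y$ and $\rho$.
\end{enumerate}
\end{theorem}

With $y=\rho=\lambda$, part (c) is \eqref{eq:intro1}. If $\E[X^2]<\infty$, then \eqref{eq:wave} shows that $\mu=C_*+\E[X^2]/2$.

\begin{theorem}\label{thm:main}
Assume $\E[X^2]<\infty$, and let $\nu=2N(1-\lambda)/(\theta\sigma^2)$. Consider any sequence with $N\to\infty$ and $\lambda\to1^-$.
\begin{enumerate}
\item[(a)] The expansion \eqref{eq:intro2} holds.
\item[(b)] Suppose $\nu\to\nu_0\in(0,\infty]$. The stationary workloads of $n$ uniformly chosen servers, each reduced by $\theta^{-1}\log\frac1{1-\lambda}$, converge jointly in law to $(L_i-\theta^{-1}\log\Gamma)_{i\le n}$. Here the $L_i$ are i.i.d.\ with cdf $\phi$, and $\Gamma$ is an independent gamma variable with shape $\nu_0$ and mean one ($\Gamma=1$ if $\nu_0=\infty$).
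\end{enumerate}
\end{theorem}

Thus the centred workloads are not asymptotically independent when $N(1-\lambda)$ has a finite positive limit. We also obtain a bound over the whole parameter range, and the exact domain in which the mean field results apply.

\begin{corollary}\label{cor:uniform}
Assume $\E[X^2]<\infty$. There is a constant $C$, depending only on the policy and the law of $X$, such that for all $N$ and all $\lambda\in(0,1)$,
\begin{equation}\label{eq:uniform}
\left|\E[W_{N,\lambda}]-\frac{\sigma^2}{2N(1-\lambda)}-\frac1\theta\log\frac1{1-\lambda+1/N}\right|\le C .
\end{equation}
Moreover, when $N\to\infty$ and $\lambda\to1^-$,
\begin{align*}
\E[W_{N,\lambda}]-\E[W_\lambda]\to0&\iff N(1-\lambda)\to\infty,\\
-\E[W_{N,\lambda}]/\log(1-\lambda)\to1/\theta&\iff N(1-\lambda)\log\tfrac1{1-\lambda}\to\infty .
\end{align*}
\end{corollary}

\subsection{Computation of the Limit}

For exponential job sizes $\theta=A-1$, which gives the limits $K/(d-K)$ and $1/(\sum_ip_id_i-1)$ of \cite{HVH}. In general $1/\theta$ depends on the job size through its Laplace transform. By Jensen's inequality it is smallest for deterministic jobs. For $A=2$ it equals $1$ for exponential jobs, $1/(\sqrt5-1)\approx0.81$ for Erlang-2 jobs, and about $0.63$ for deterministic jobs.

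For LL($d$) with exponential jobs, $\E[W_\lambda]=\sum_{n\ge1}\lambda^{dn}/(1+n(d-1))$ by \cite[Theorem 5.4]{HVH18}. Hence $(d-1)C_*=\psi(1)-\psi(\frac d{d-1})-\log d$. For LL(2), Theorem~\ref{thm:main} therefore reads
\[
\E[W_{N,\lambda}]=\log(N/2)-1-\psi\bigl(N(1-\lambda)\bigr)+o(1).
\]

\begin{remark}
The main theorem of \cite{HVH} allows an abstract dependence of the ODE on $\lambda$, whereas we take its nonlinearity of the form $\rho T$. This form covers every workload or response time ODE to which that theorem is applied there. Red($d$) has $y=1$ and $\rho=\lambda$. The policy with memory has $y=\lambda$ and $\rho=\lambda\pi_0(\lambda)$, where $\pi_0(\lambda)$ is the probability that a job is routed by LL($d$). In each case the constant $B$ of \cite{HVH} is the limit of $\log\eps_*/\log(1-\lambda)$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:MF}}

The idea is that one Laplace transform identity fixes the position of $F$. The uniqueness step is a classical argument for convolution equations, cf.\ \cite{DK}.

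\begin{proof}
Put $F=0$ on $(-\infty,0)$. For $w\ge0$, equation \eqref{eq:MF} says that
\begin{equation}\label{eq:MF2}
F(w)=1-y+(y-\rho)(1-\bar G_e(w))+\rho\,\E[H(F(w-X_e))].
\end{equation}
Iteration from $0$ gives a nondecreasing solution with values in $[0,1]$. It is unique by Gronwall's inequality, since $H$ is $A$-Lipschitz. Note also that $0\le R(u)\le Cu^2$ and that $H(u)>u$ on $(0,1)$.

For $\rho$ near one, let $\vt>0$ solve $\rho A\,\E[e^{-\vt X_e}]=1$, that is, $\rho A(1-\E[e^{-\vt X}])=\vt$. Then $\vt=\theta+O(1-\rho)$. Let $S_n$ be a random walk whose steps have density $\rho Ae^{-\vt x}\bar G(x)$. This density is at most $A$, so the expected number of visits of $S_n$ to a unit interval is bounded uniformly. Using $H(u)\le Au$ in \eqref{eq:MF2} and iterating, we get
\[
e^{-\vt w}F(w)\le(1-\rho)\sum_{n\ge0}\E\bigl[e^{-\vt(w-S_n)};S_n\le w\bigr]\le C(1-\rho).
\]
The Laplace transform of \eqref{eq:MF2} at $\vt$ gives
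\[
\int_0^\infty\vt e^{-\vt w}R(F(w))\,dw=1-y+\frac{y-\rho}{\rho A}=:\eps_\rho .
\]
Let $\ell=-\vt^{-1}\log\eps_\rho$ and $\phi_\rho=F(\ell+\cdot)$. Since $(1-\rho)/A\le\eps_*\le\eps_\rho\le\eps_*/\rho$, we have $\ell=-\theta^{-1}\log\eps_*+o(1)$ and
\[
\phi_\rho(x)\le\min(1,Ce^{\vt x}),\qquad\int_\R\vt e^{-\vt x}R(\phi_\rho(x))\,dx=1 .
\]
By dominated convergence, every Helly limit $\phi$ of $\phi_\rho$ is $O(e^{\theta x})$ and satisfies \eqref{eq:wave}. It is continuous and not identically zero. As $\phi(\infty)$ is a fixed point of $H$, it equals $1$.

For uniqueness, let $\phi$ be any solution and use the walk $S_n$ with $\rho=1$. The bounded function $f(x)=e^{-\theta x}\phi(x)$ satisfies $f(x)=\E f(x-S_1)-r(x)$ with $0\le r(x)\le Ce^{\theta x}$. Hence
\[
\lim_n\E f(x-S_n)=f(x)+\sum_{n\ge0}\E\, r(x-S_n)=f(x)+O(e^{\theta x}).
\]
This limit is bounded and is invariant under convolution with the density of $S_1$. Such a function is constant by the Choquet--Deny theorem \cite[Section XI.9]{Feller}. The constant is at least $\sup f>0$, so $f$ has a positive limit at $-\infty$.

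Given two solutions, shift one of them so that these limits agree. The Lipschitz bound on $H$ gives $|f_1-f_2|(x)\le\E|f_1-f_2|(x-S_n)\to0$. The second equation in \eqref{eq:wave} then forces the shift to be zero. This proves (a).

For (b) and (c) we bound the right tail. Choose $x_0$ with $\phi(x_0)>1/2$ and put $\gamma=2T(1/2)<1$. By convexity, $T(u)\le\gamma u$ on $[0,1/2]$. For $\rho$ near one, \eqref{eq:MF} shows that $g(x)=\bar F(\ell+x_0+x)$ satisfies $g\le\bar G_e+\gamma\,g*\bar G$ on $[0,\infty)$. Therefore
\[
g\le\sum_{n\ge0}\gamma^n\,\bar G_e*\bar G^{*n}.
\]
By Young's inequality, this bound lies in $L^p$ whenever $\bar G_e$ does. Dominated convergence now applies to
\[
\int_0^\infty T(\bar F)-\ell=\int_0^\infty T(1-\phi_\rho)-\int_{-\infty}^0H(\phi_\rho),
\]
with $p=r_0$. It applies in the same way to $\int_0^\infty\bar F-\ell$, with $p=1$. The last claim of (c) follows from $\bar F\ge y\bar G_e$.
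\end{proof}

\section{LL($d,K$) with $N$ Servers}\label{sec:finite}

In this section $\E[X^2]<\infty$, and we write $\eps=1-\lambda$ and $\eta=\eps+1/N$. The letters $c$ and $C$ denote positive constants that do not depend on $N$ or $\lambda$.

\subsection{Balance Equations}

The state is the sorted vector of workloads $v_1\le\dots\le v_N$, and $V$ denotes its stationary version. Let $\bar v$ be the average workload and $\iota$ the fraction of idle servers.

A batch is described by $\xi=(x_1,\dots,x_N)$, where $x_i$ is the size of the job given to the server of rank $i$, or zero if it gets none. The batches form a Poisson process whose intensity $\Lambda(d\xi)\,dt$ does not depend on the state. A batch turns $v$ into $v\oplus\xi$, the sorted version of $v+\xi$. Rank $i$ receives jobs at rate $\lambda a_i$. Comparing hypergeometric with binomial sampling gives
\[
A=a_1\ge\dots\ge a_N,\qquad a_N<a_1,\qquad \frac1N\sum_ia_i=1,\qquad|a_i-a(i/N)|\le\frac CN .
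\]
With $|\xi|=\sum_ix_i$ we have
\[
\int|\xi|\,d\Lambda=\lambda N,\qquad\int|\xi|^2d\Lambda=\lambda N\sigma^2,\qquad\int(x_i+\one_{x_i>0})|\xi|\,d\Lambda\le C\lambda .
\]

We write $\cL$ for the generator and $\Delta f$ for the jump of $f$ at a batch. We use $\E[\cL f]=0$ for functions that are absolutely continuous between arrivals and whose variation over a unit of time is integrable. This does not require $f$ to be integrable, because an integrable difference of two identically distributed variables has mean zero.

Call a positive function $w$ \emph{$\delta$-regular} if, whenever $v\le v'$ componentwise,
\[
e^{-\delta\sum_i(v_i'-v_i)}\,w(v)\le w(v')\le w(v).
\]
Write $\langle f\rangle_w=\E[wf]/\E[w]$. The next lemma says that a regular bias cannot spread out the workloads.

\begin{lemma}\label{lem:spread}
There are $\delta_0>0$ and a finite function $\omega$ on $[0,\infty)$, with $\omega(r)\to0$ as $r\to\infty$, such that for all $N$, all $\lambda\in(0,1)$ and all $\delta_0$-regular $w$,
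\[
\Bigl\langle\frac1N\sum_i\bigl(|V_i-\bar V|-r\bigr)^+\Bigr\rangle_w\le\omega(r).
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:spread}.
\end{proof}

Let $m_k=(v_1+\dots+v_k)/k$, so that $m_k\le\min(v_k,\bar v)$ and $e^{-sm_k}$ is $(s/k)$-regular. For $k\ge\alpha N$, $\delta_0$-regular $w$ and $0\le s\le\delta_0k$, we obtain
\begin{equation}\label{eq:mk}
\bigl\langle(\bar V-m_k-r)^+\bigr\rangle_w\le\frac{\omega(r)}\alpha,\qquad
\E[e^{-sm_k}]\le e^{s\omega(0)/\alpha}\,\E[e^{-s\bar V}].
\end{equation}
The second bound follows from the first by Jensen's inequality, with $w=e^{-sm_k}$.

Since $\cL\bar v=\iota-\eps$, we have $\E[\iota]=\eps$. Also $\iota\bar v\le\frac1N\sum_i|v_i-\bar v|$, so $\E[\iota\bar V]\le\omega(0)$. A test function of $\bar v$ with derivative $\min(\bar v,r)$ gives $\eps\,\E[\min(\bar V,r)]\le\omega(0)+\sigma^2/(2N)$. Hence $\E[\bar V]<\infty$.

By PASTA, $\E[W_{N,\lambda}]=\frac1N\sum_ia_i\E[V_i]$. The test functions $\bar v^2$, $\sum_iv_i^2$ and $e^{-s\bar v}$ now give
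\begin{align}
\eps\,\E[\bar V]&=\E[\iota\bar V]+\frac{\lambda\sigma^2}{2N},\label{eq:kingman}\\
\E[\bar V]&=\lambda\bigl(\E[W_{N,\lambda}]+\E[X^2]/2\bigr),\label{eq:brumelle}\\
\E[\iota e^{-s\bar V}]&=\eps_s\,\E[e^{-s\bar V}],\qquad
\eps_s=\eps+\frac1s\int\Bigl(e^{-s|\xi|/N}-1+\frac{s|\xi|}N\Bigr)d\Lambda .\label{eq:idle}
\end{align}
Equation \eqref{eq:brumelle} is Brumelle's formula \cite{Bru}. For $\lambda\ge1/2$ and $s$ in a compact subset of $(0,\infty)$, we have $\eps_s\asymp\eta$.

\subsection{The Slow Variable}

From here until the proof of Corollary~\ref{cor:uniform}, we follow a sequence with $N\to\infty$ and $\lambda\to1$. Let $\vt>0$ solve $\lambda A(1-\E[e^{-\vt X}])=\vt$, and put
\[
\ell=\frac1\vt\log\frac1\eta=\frac1\theta\log\frac1\eta+o(1),\qquad\beta=\frac{2\vt}3,\qquad\Phi=\frac1N\sum_ie^{-\beta v_i}.
\]
Let $b(u)=1-a(u)/A=R'(u)$ and $b_i=1-a_i/A$. Then $0\le b_i\le Ci/N$.

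Arithmetic job sizes need one extra device, because an arrival does not change a workload modulo the span.
\begin{itemize}
\item If $X$ is arithmetic, let $h>0$ be the largest number with $X\in h\Z$ almost surely. Let $\lceil x\rceil_t$ be the least point of $t+h\Z$ that is at least $x$. We add to the state an independent uniform phase $U\in\R/h\Z$, which moves at speed $-1$. We put $\hat v_i=\lceil v_i\rceil_U$ and $\kappa=h/(1-e^{-\vt h})$.
\item If $X$ is not arithmetic, we put $h=0$, $\lceil x\rceil_t=x$, $\hat v_i=v_i$ and $\kappa=1/\vt$, and all phases can be ignored.
\end{itemize}
In both cases define
\[
Z=\frac1N\sum_i\bigl(\hat v_i+\kappa e^{-\vt\hat v_i}\bigr)-\frac h2,\qquad
\Psi=\frac{\kappa\vt}N\sum_ib_ie^{-\vt\hat v_i}.
\]
Then $|Z-\bar v|\le C$ and $\E[Z]=\E[\bar V]+O(\E[\Phi])$.

Between arrivals, each term $\hat v_i+\kappa e^{-\vt\hat v_i}$ is continuous and has derivative $-1+\kappa\vt e^{-\vt\hat v_i}$, \emph{even if the server is idle}. For $h=0$ this expression vanishes at $v_i=0$. For $h>0$ the rounded workload of an idle server decreases to $0$ and then jumps to $h$, and $\kappa=h+\kappa e^{-\vt h}$.

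A job of size $x$ increases the term by $x-\kappa e^{-\vt\hat v_i}(1-e^{-\vt x})$, which lies in $[0,x]$. Summing over the servers and using the definition of $\vt$, we get
\begin{equation}\label{eq:LZ}
\cL Z=\Psi-\eps,\qquad0\le\frac{\lambda\sigma^2}N-\int(\Delta Z)^2d\Lambda\le\frac{C\Phi}N .
\end{equation}
In particular $\E[\Psi]=\eps$. For $s>0$, the test function $e^{-sZ}$ gives
\begin{equation}\label{eq:expZ}
\E[\Psi e^{-sZ}]=\E\Bigl[e^{-sZ}\Bigl(\eps+\frac1s\int\bigl(e^{-s\Delta Z}-1+s\Delta Z\bigr)d\Lambda\Bigr)\Bigr]\le\Bigl(\eps+\frac{s\sigma^2}{2N}\Bigr)\E[e^{-sZ}].
\end{equation}

If $N\eps$ is small, the system is rarely near level $\ell$. We therefore use the normalisations
\[
\M[f]=\frac\eta\eps\,\E[f],\qquad\hat\E[f]=\frac{\E[\Psi f]}\eps=\M\Bigl[\frac\Psi\eta f\Bigr].
\]
The second one is an expectation under a probability measure.

\subsection{A Priori Bounds}

\begin{lemma}\label{lem:loc}
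Fix $\alpha\in(0,1]$ and let $m=m_{\lceil\alpha N\rceil}$. For $s$ in a compact subset of $(0,\infty)$, all $r\ge0$ and $N$ large,
\[
\M\bigl[e^{-s(m-\ell)}\bigr]\le C,\qquad
\M\bigl[e^{-s(m-\ell)}(\bar V-\ell-2r)^+\bigr]\le C\bigl(\omega(r)+e^{-sr/2}\bigr).
\]
The constant may depend on $\alpha$ and on the compact set.
\end{lemma}
\begin{proof}
Let $M(s)=\M[e^{-s(\bar V-\ell)}]$. As $b_i\ge c$ for $i\ge N/4$, we have $\Psi\ge ce^{-\vt v_{\lceil N/2\rceil}}$. Moreover $v_{\lceil N/2\rceil}\le\bar v+\frac2N\sum_i|v_i-\bar v|$. Lemma~\ref{lem:spread} with $w=e^{-(s+\vt)\bar v}$ and Jensen's inequality give, for $s\ge0$,
\[
\E[\Psi e^{-s\bar V}]\ge c\,\E[e^{-(s+\vt)\bar V}].
\]
For $s=0$ this shows $M(\vt)\le C$. For $s>0$, together with \eqref{eq:expZ}, it shows $M(s+\vt)\le CM(s)$. So $M(k\vt)$ is bounded for each integer $k\ge1$.

By \eqref{eq:idle}, $M(s)\asymp\E[(\iota/\eps)e^{-s(\bar V-\ell)}]$, and $\iota/\eps$ is a probability density. Jensen's inequality thus bounds $M(s)$ for $s\le k\vt$. The first claim now follows from \eqref{eq:mk}.

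For the second, use $(\bar v-\ell-2r)^+\le(\bar v-m-r)^++(m-\ell-r)^+$. The first term is handled by \eqref{eq:mk} with $w=e^{-sm}$. The other is handled by $e^{-sz}(z-r)^+\le Ce^{-sr/2}e^{-sz/2}$ and the first claim.
\end{proof}

Next we control the least loaded servers. Split $\Psi=\Psi^{\le\alpha}+\Psi^{>\alpha}$ according to whether $i\le\alpha N$. From $e^{-\beta v_i}\le N\Phi/i$ and $b_i\le Ci/N$ we get
\begin{equation}\label{eq:split}
\Psi^{\le\alpha}\le C\sqrt\alpha\,\Phi^{3/2},\qquad\Psi^{>\alpha}\le Ce^{-\vt m_{\lceil\alpha N\rceil}},
\end{equation}
with $C$ independent of $\alpha$.

\begin{lemma}\label{lem:left}
With $g=1+(\bar V-\ell)^+$, we have $\M[g\Phi]\le C\eta^{2/3}$ and $\M[g\Phi^{3/2}]\le C\eta$.
\end{lemma}
\begin{proof}
The function $s\mapsto A(1-\E[e^{-sX}])-s$ is strictly concave and vanishes at $0$ and $\theta$. So there are $\alpha,c>0$ such that, for $k=\lceil\alpha N\rceil$, eventually $\lambda a_k(1-\E[e^{-\beta X}])\ge\beta+2c$. Put $m=m_k$. Since $\frac1N\sum_ia_ie^{-\beta v_i}\ge a_k(\Phi-e^{-\beta m})$,
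\[
\cL\Phi\le-2c\Phi+Ce^{-\beta m}.
\]
On $[0,1]$ we have $(1-t)^{3/2}\le1-\frac32t+t^{3/2}$. Also $\int|\Delta\Phi|^{3/2}d\Lambda\le CN^{-1/2}\Phi$, because batches have bounded size. With Young's inequality this gives
\[
\cL\Phi^{3/2}\le\tfrac32\Phi^{1/2}\cL\Phi+CN^{-1/2}\Phi\le-2c\Phi^{3/2}+Ce^{-\vt m}+CN^{-1/2}\Phi .
\]
Let $g_1=1/c+(\bar v-\ell)^+$. It does not increase between arrivals. At a batch it increases by at most $|\xi|/N$, while $\Phi$ decreases. Hence, for $p\in\{1,3/2\}$,
\[
\cL(g_1\Phi^p)\le g_1\cL\Phi^p+\Phi^p\le g_1(\cL\Phi^p+c\Phi^p).
\]
Taking expectations and using Lemma~\ref{lem:loc} with $e^{-\vt\ell}=\eta$, we find
\begin{align*}
\M[g\Phi]&\le C\,\M[ge^{-\beta m}]\le C\eta^{2/3},\\
\M[g\Phi^{3/2}]&\le C\,\M[ge^{-\vt m}]+CN^{-1/2}\eta^{2/3}\le C\eta.\qedhere
\end{align*}
\end{proof}

Define $Y=e^{-\vt(Z-\mu-\ell)}$. Lemma~\ref{lem:loc}, inequality \eqref{eq:expZ} and the Cauchy--Schwarz inequality show that, for every integer $k\ge1$,
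\begin{equation}\label{eq:mom}
\M[Y^k]\le C_k,\qquad\hat\E[Y^k]\le C_k,\qquad\M[Y^k\Phi]\to0 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:UI}
Z-\ell\ \text{ is uniformly integrable under }\hat\E .
\end{equation}
For the negative part this follows from \eqref{eq:mom}. For the positive part, \eqref{eq:split} and Lemmas~\ref{lem:loc} and~\ref{lem:left} give $\lim_{r\to\infty}\limsup\hat\E[(Z-\ell-r)^+]\le C\sqrt\alpha$ for every $\alpha>0$.

\subsection{The Shape of the Workload Distribution}

Let $F^\circ$ be the empirical cdf of the centred workloads $v_i-\bar v$, and let $q_\phi=\phi^{-1}$. For a cdf $F$ put
\[
z_F(x)=x-q_\phi(F(x))\in[-\infty,\infty].
\]
Thus $F(x)=\phi(x-z_F(x))$, and $F$ is a translate of $\phi$ exactly when $z_F$ is a finite constant.

\begin{lemma}\label{lem:shape}
Let $s=0$ or $s=\vt$, and bias the stationary law by $e^{-s\bar V}$. Then $F^\circ$ is tight for the Wasserstein-1 metric. If $F$ is a limit in law, then almost surely $z_F$ is a.e.\ equal to a finite function that is constant if $h=0$ and $h$-periodic if $h>0$.
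\end{lemma}
\begin{proof}
See Appendix~\ref{app:shape}.
\end{proof}

For $\alpha\in[0,1)$ define, with $\kappa$ evaluated at $\vt=\theta$,
\[
\chi_\alpha(t)=\kappa\theta\int_\alpha^1b(u)\,e^{-\theta\lceil q_\phi(u)\rceil_t}\,du,\qquad\chi=\chi_0 .
\]
Integration by parts in \eqref{eq:wave} gives $\int_0^1b(u)e^{-\theta q_\phi(u)}du=1$. So $\chi=1$ if $h=0$. If $h>0$, then $\chi$ is continuous and $h$-periodic with average one. In both cases $\chi_\alpha\to\chi$ uniformly as $\alpha\to0$.

\begin{lemma}\label{lem:psi}
We have $\M\bigl|\Psi/\eta-Y\chi(U-Z+\mu)\bigr|\to0$. For each integer $k\ge0$, we have $\hat\E[Y^k]=\M[Y^{k+1}]+o(1)$.
\end{lemma}
\begin{proof}
Fix $\alpha\in(0,1)$. Under the bias $e^{-\vt\bar V}$, the phase $U-\bar V$ is uniform and independent of $F^\circ$. Take a subsequence along which $(F^\circ,U-\bar V)$ converges in law to $(F,t)$, and put $z=z_F(t)$. If $h=0$, let $z$ be the constant of Lemma~\ref{lem:shape}.

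If $h>0$, then almost surely $F$ has no atom on $t+h\Z$ and agrees there with $\phi(\cdot-z)$. So in both cases the rounded quantile function of $F$ is $z+\lceil q_\phi(u)\rceil_{t-z}$. When $h>0$ the density of $X_e$ is constant on each cell of $h\Z$. By \eqref{eq:wave}, the law $\phi$ is then uniform modulo $h$, so rounding raises its mean by $h/2$. With $Z_0=\frac1N\sum_i\hat v_i-h/2$, the continuous mapping theorem yields
\begin{equation}\label{eq:cm}
\bigl(Z_0-\bar V,\ \Psi^{>\alpha}e^{\vt\bar V},\ U-\bar V\bigr)\Rightarrow\bigl(\mu+z,\ e^{-\theta z}\chi_\alpha(t-z),\ t\bigr).
\end{equation}
Therefore $\Psi^{>\alpha}e^{\vt(Z_0-\mu)}-\chi_\alpha(U-Z_0+\mu)\to0$ in probability under this bias.

For $\delta>0$ let
\[
\Omega=\bigl\{|\Psi^{>\alpha}e^{\vt(Z-\mu)}-\chi_\alpha(U-Z+\mu)|>\delta\bigr\}.
\]
Since $0\le Z-Z_0\le\kappa\Phi$, the above and \eqref{eq:mom} give $\M[Y;\Omega]\to0$. Let $m=m_{\lceil\alpha N\rceil}$. The quantity $|\Psi^{>\alpha}/\eta-Y\chi_\alpha(U-Z+\mu)|$ is at most $\delta Y$ outside $\Omega$, and at most $Ce^{-\vt(m-\ell)}$ everywhere. By \eqref{eq:mk} and Lemma~\ref{lem:loc}, for any $r>0$,
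\[
\M[e^{-\vt(m-\ell)};\Omega]\le Ce^{\vt r}\,\M[Y;\Omega]+C_\alpha/r .
\]
Hence that quantity tends to zero in $L^1(\M)$. As $\M[\Psi^{\le\alpha}/\eta]\le C\sqrt\alpha$, letting $\alpha\to0$ proves the first claim.

By Cauchy--Schwarz and \eqref{eq:mom}, it follows that $\hat\E[Y^k]=\M[Y^{k+1}\chi(U-Z+\mu)]+o(1)$. It remains to replace $\chi$ by its average when $h>0$. For an integer $n\ne0$ let $f=Y^{k+1}e^{2\pi\mathrm in(U-Z)/h}$. By \eqref{eq:LZ},
\begin{equation}\label{eq:rot}
\cL f=-\frac{2\pi\mathrm in}h\,f+O\bigl(Y^{k+1}(\Psi+\eta)\bigr).
\end{equation}
So $\M[f]=O(\eta)$ by \eqref{eq:mom}. Uniform approximation of $\chi$ by trigonometric polynomials completes the proof.
\end{proof}

\subsection{The Limit Result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to consider subsequences along which
\[
\frac\eps\eta\to e_1,\qquad\frac{\theta\sigma^2}{2N\eta}\to e_2 .
\]
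Then $e_1+e_2>0$ and $\nu\to e_1/e_2\in[0,\infty]$.

(a) We have $0\le\Delta Z\le|\xi|/N$ and $\int|\xi|^2\min(1,|\xi|/N)\,d\Lambda=o(N)$. By \eqref{eq:LZ}, the integral in \eqref{eq:expZ} therefore equals $\frac{s^2}{2N}(\sigma^2+o(1)+O(\Phi))$, uniformly in the state. Taking $s=k\vt$ and using \eqref{eq:mom}, we get
\[
\hat\E[Y^k]=(e_1+ke_2)\,\M[Y^k]+o(1),\qquad k\ge1 .
\]
Together with Lemma~\ref{lem:psi} this gives, for $k\ge0$,
\begin{equation}\label{eq:gamma}
\lim\hat\E[Y^k]=\lim\M[Y^{k+1}]=\prod_{j=1}^k(e_1+je_2).
\end{equation}
These are the moments of the gamma law with shape $1+e_1/e_2$ and scale $e_2$, or of the constant $e_1=1$ if $e_2=0$. This law is determined by its moments, so it is the limit law of $Y$ under $\hat\E$. By \eqref{eq:UI},
\[
\hat\E[\log Y]=\log\frac{\theta\sigma^2}{2N\eta}+\psi(1+\nu)+o(1).
\]
In the case $e_2=0$ we used $\psi(1+\nu)=\log\nu+o(1)$. Since $Z=\mu+\ell-\vt^{-1}\log Y$,
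\[
\hat\E[Z]=\mu+\frac1\theta\Bigl(\log\frac\nu\eps-\psi(1+\nu)\Bigr)+o(1).
\]
The test function $Z^2$ and \eqref{eq:LZ} give
\[
\E[Z]=\hat\E[Z]+\frac{\lambda\sigma^2}{2N\eps}+O\Bigl(\frac{\E[\Phi]}{N\eps}\Bigr).
\]
The error is $O(\M[\Phi]/(N\eta))=o(1)$ by Lemma~\ref{lem:left}. The middle term is $1/(\theta\nu)+o(1)$, and $\psi(1+\nu)-1/\nu=\psi(\nu)$. Hence
\[
\E[\bar V]=\mu+\frac1\theta\Bigl(\log\frac\nu\eps-\psi(\nu)\Bigr)+o(1).
\]
In particular $\eps\,\E[\bar V]\to0$. Now \eqref{eq:brumelle} and $\mu=C_*+\E[X^2]/2$ give \eqref{eq:intro2}.

(b) Here $e_1>0$, and \eqref{eq:gamma} gives $\E[Y^k]\to\prod_{j=0}^{k-1}(e_1+je_2)$. So $Y\Rightarrow e_1\Gamma$, that is,
\[
Z-\mu-\theta^{-1}\log(1/\eps)\Rightarrow-\theta^{-1}\log\Gamma .
\]
Let $F$ be a limit of $F^\circ$ in Lemma~\ref{lem:shape} with $s=0$. It suffices to show that $z_F$ is constant. Indeed, $F$ has mean zero, so then $F=\phi(\cdot+\mu)$. The first coordinate of \eqref{eq:cm}, which holds for $s=0$ as well, then gives $Z-\bar V\to0$ in probability, and (b) follows.

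Only the case $h>0$ remains. Define $Z'$, $\Psi'$ and $Y'$ using a second independent phase $U'$. The difference $Z-Z'$ is bounded, and $\int(\Delta Z-\Delta Z')^2d\Lambda\le C\Phi/N$. The test function $(Z-Z')^2$ thus gives $\M[(Z-Z')(\Psi-\Psi')/\eta]\to0$.

By Lemma~\ref{lem:psi} we may replace $\Psi/\eta$ here by $Y\chi(U-Z+\mu)$. We may then replace $\chi$ by one, because \eqref{eq:rot} also holds for $f=(Z-Z')Ye^{2\pi\mathrm in(U-Z)/h}$, with error $O(Y(\Psi+\Psi'+\eta))$. The same applies to $\Psi'$, so $\M[(Z-Z')(Y-Y')]\to0$.

As $(Z'-Z)(Y-Y')\ge cY(Z-Z')^2$ and $Y$ has a positive limit, $Z-Z'\to0$ in probability. By \eqref{eq:cm}, $z_F$ then takes the same value at two independent uniform phases, so it is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
The two equivalences follow from \eqref{eq:intro1}, \eqref{eq:intro2} and the standard bounds $\frac1{2\nu}<\log\nu-\psi(\nu)<\frac1\nu$.

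If \eqref{eq:uniform} failed, its left side would tend to infinity along a sequence of one of three kinds.
\begin{itemize}
\item $N\to\infty$ and $\lambda\to1$. This contradicts \eqref{eq:intro2}, since $-\psi(\nu)=1/\nu-\log(1+\nu)+O(1)$ and $\nu/(\eps(1+\nu))\asymp1/\eta$.
\item $\lambda$ stays away from one. Then $\E[W_{N,\lambda}]\le A\,\E[\bar V]$ is bounded by \eqref{eq:kingman}, and so are the other two terms.
\item $N$ is fixed and $\lambda\to1$. Note that $\iota\bar v\le e^{-\delta_0v_1}(\bar v-v_1)$. By \eqref{eq:mk} with $k=1$ and by \eqref{eq:idle},
\[
\E[\iota\bar V]\le C_N\,\E[e^{-\delta_0\bar V}]\le C_N'\,\eps .
\]
Then \eqref{eq:kingman} and \eqref{eq:brumelle} give $\E[W_{N,\lambda}]=\sigma^2/(2N\eps)+O(1)$.\qedhere
\end{itemize}
\end{proof}

\section{Conclusions and Extensions}\label{sec:concl}

\subsection*{Conclusions}
Near critical load, the mean waiting time of a least loaded policy is governed by three numbers. The root $\theta$ sets the logarithmic growth, the wave $\phi$ supplies the constant $C_*$, and $\sigma^2$ determines the effect of having finitely many servers. The single formula \eqref{eq:intro2} joins the mean field regime to the regime in which the servers behave as one pooled queue. It holds for every job size distribution for which $\sigma^2$ is finite.

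\subsection*{Extensions}
The proof of Lemma~\ref{lem:shape} uses compactness, so we obtain no rate for the error in \eqref{eq:intro2}. Job sizes of infinite variance are covered in the mean field model only. For SQ($d$) with general job sizes the routing no longer depends on the sorted workloads alone, and our arguments do not apply.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:spread}}\label{app:spread}

We bias the process by the value of $w$ at a final time, which is a Doob transform. Monotonicity shows that this only thins the arrivals slightly, and a time dependent Lyapunov function withstands such a thinning.

\begin{proof}
\emph{Step 1: regularity is preserved.} Drive two sorted vectors $v\le v'$ with the same batches, as in \cite[Lemma 1]{SS}. They stay ordered, and the difference of their sums does not increase. So if $w$ is $\delta$-regular, then so is $P_tw$, where $P_t$ is the transition semigroup. In particular,
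\begin{equation}\label{eq:tilt}
e^{-\delta|\xi|}\le\frac{P_tw(v\oplus\xi)}{P_tw(v)}\le1 .
\end{equation}

\emph{Step 2: gaps shrink on average.} There is a $c>0$ such that, for all $N$ and every nondecreasing $g\ge0$,
\begin{equation}\label{eq:corner}
\sum_{i<j}(a_i-a_j)\,g(v_j-v_i)\ge3c\sum_{i<j}g(v_j-v_i).
\end{equation}
To see this, map $(i,j)$ to $i'=\lceil i/3\rceil$ and $j'=N+1-\lceil(N+1-j)/3\rceil$. The map is at most nine-to-one, and $i'\le i<j\le j'$. Moreover $a_{i'}-a_{j'}\ge a(1/3)-a(2/3)-C/N$. Keeping only the image pairs on the left proves \eqref{eq:corner} for large $N$. For the finitely many other $N$, keep only the pair $(1,N)$.

\emph{Step 3: the drift.} For $\tau>0$ let
\[
f_\tau(y)=\int_0^{|y|}\min(1,u^2/\tau^2)\,du,\qquad D(v,\tau)=\frac1{N^2}\sum_{i<j}f_\tau(v_j-v_i).
\]
The function $f_\tau$ is even, convex and $1$-Lipschitz, and $f_\tau(y)\ge(|y|-\tau)^+$. For $y\ge0$ we have $0\le-\partial_\tau f_\tau(y)\le f_\tau'(y)$ and $f_\tau''(y)\le2\min(y,\tau)/\tau^2$. Treating $x\le\tau$ and $x>\tau$ separately, we get for $x,y\ge0$
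\[
f_\tau(y+x)+f_\tau(y-x)-2f_\tau(y)\le\frac{2x^2\min(y,\tau)}{\tau^2}+2\min\Bigl(\frac{x^3}{\tau^2},x\Bigr).
\]
Since $f_\tau'(y)=\min(y,\tau)^2/\tau^2$, Young's inequality gives
\begin{equation}\label{eq:second}
A\,\E\bigl[f_\tau(y+X)+f_\tau(y-X)-2f_\tau(y)\bigr]\le cf_\tau'(y)+C\Upsilon(\tau),
\end{equation}
where $\Upsilon(\tau)=\tau^{-2}+\E[\min(X^3/\tau^2,X)]$. As $\int_0^\infty\min(x^3/\tau^2,x)\,d\tau=2x^2$, the integral $\int_r^\infty\Upsilon$ is finite for $r>0$ and tends to zero as $r\to\infty$.

Fix $i<j$ and let $y=v_j-v_i$. By convexity,
\begin{align*}
f_\tau(y+x_j-x_i)-f_\tau(y)&\le\bigl[f_\tau(y+x_j)-f_\tau(y)\bigr]+\bigl[f_\tau(y-x_i)-f_\tau(y)\bigr]\\
&=(x_j-x_i)f_\tau'(y)+r_+(x_j)+r_-(x_i),
\end{align*}
where $r_\pm(x)=f_\tau(y\pm x)-f_\tau(y)\mp xf_\tau'(y)\ge0$. Let $\gamma(\xi)$ be any function with values in $[e^{-\delta|\xi|},1]$. Then $\int\gamma x_j\,d\Lambda\le\lambda a_j$ and $\int\gamma x_i\,d\Lambda\ge\lambda(a_i-C\delta)$. Choose $\delta_0$ with $C\delta_0\le c$. Summing over pairs and using \eqref{eq:corner} and \eqref{eq:second}, we obtain for $\delta=\delta_0$
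\begin{equation}\label{eq:drift}
\int\gamma(\xi)\bigl[D(v\oplus\xi,\tau)-D(v,\tau)\bigr]d\Lambda\le-\frac{\lambda c}{N^2}\sum_{i<j}f_\tau'(v_j-v_i)+C\lambda\Upsilon(\tau).
\end{equation}

\emph{Step 4: conclusion.} Start the process $V(t)$ from the empty state. Fix $t_0$ and $r>0$, and put $\tau(t)=r+\lambda c(t_0-t)$. Service does not increase any gap. So between arrivals the derivative $\dot D$ of $D(V(t),\tau(t))$ is at most $\lambda cN^{-2}\sum_{i<j}f_\tau'(V_j-V_i)$.

Write $D(V(t_0),r)$ as the integral of $\dot D$ plus the sum of its jumps, and multiply by $w(V(t_0))$. The Markov property and the compensation formula give
\[
\E\bigl[w(V(t_0))D(V(t_0),r)\bigr]=\E\int_0^{t_0}P_{t_0-t}w(V(t))\Bigl(\dot D+\int\gamma_t(\xi)\,\Delta D\,d\Lambda\Bigr)dt,
\]
where $\gamma_t$ is the ratio in \eqref{eq:tilt} for $P_{t_0-t}w$ at $V(t)$. By \eqref{eq:drift} the bracket is at most $C\lambda\Upsilon(\tau(t))$. Since $\E[P_{t_0-t}w(V(t))]=\E[w(V(t_0))]$, the right side is at most
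\[
\frac Cc\,\E[w(V(t_0))]\int_r^\infty\Upsilon .
\]
Let $t_0\to\infty$. As $w$ is bounded and continuous, Fatou's lemma gives $\langle D(V,r)\rangle_w\le\frac Cc\int_r^\infty\Upsilon$. Finally, $\frac1N\sum_i(|v_i-\bar v|-r)^+\le2D(v,r)$ by convexity. This defines $\omega(r)$ for $r\ge1$, and for $r<1$ we take $\omega(r)=1+\omega(1)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:shape}}\label{app:shape}

We use a smoothed form of the $L^1$ contraction of \cite{GSS}, averaged over translates of the wave in the manner of Kruzhkov \cite{Kru}. It is applied directly to the stationary finite system.

\begin{proof}
By \eqref{eq:wave}, $\phi$ is $C^1$ and
\begin{equation}\label{eq:dphi}
\phi'(x)=H(\phi(x))-\E[H(\phi(x-X))].
\end{equation}
Recall that $H$ is strictly increasing, and that $\phi>0$ by the proof of Theorem~\ref{thm:MF}. Choose $x_0>0$ with $\P(X\ge x_0)>0$. If $\phi'(x)=0$, then \eqref{eq:dphi} makes $\phi$ constant on $[x-x_0,x]$. Repeating the argument makes it constant on $(-\infty,x]$, which is impossible. So $\phi'>0$, and $q_\phi:[0,1]\to[-\infty,\infty]$ is a homeomorphism. It is integrable by Theorem~\ref{thm:MF}(b).

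Write $\langle\cdot\rangle$ for the expectation biased by $w=e^{-s\bar v}$. Tightness follows from Lemma~\ref{lem:spread}, and $\langle\iota\rangle=O(\eta)$ by \eqref{eq:idle}.

\emph{Step 1: the test function.} Let $J(y)=\log(1+e^y)$. For a cdf $F$ with quantile function $q$, put
\[
\cE(F)=\int_0^1J\bigl(q(u)-q_\phi(u)\bigr)\,du .
\]
We apply this to $F=F^\circ$, for which $|\Delta\cE|\le2|\xi|/N$. Then
\[
\cL(we^{-\cE})=w\bigl(-e^{-\cE}\cL\cE+O(\iota+\eta)\bigr),
\]
and hence $\langle e^{-\cE}\cL\cE\rangle\to0$.

We now compute $\cL\cE$. Since $J'$ and $J''$ are bounded and $\cL\bar v=\iota-\eps$, the motion of the centre $\bar v$ contributes $O(\iota+\eta)$. So we may keep the centre fixed. Service then contributes $-\int_0^1J'(q-q_\phi)\,du+O(\iota)$.

A batch lowers $F$ to a cdf $\tilde F$ with $0\le F-\tilde F\le C/N$. It changes $\cE$ by
\[
\int_\R\int_{\tilde F(x)}^{F(x)}J'(x-q_\phi(u))\,du\,dx .
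\]
Moreover,
\[
\int(F-\tilde F)(x)\,d\Lambda=\frac\lambda N\sum_ia_i\,\P\bigl(v_i-\bar v\le x<v_i-\bar v+X\bigr).
\]
Up to $O(\eta)$ in $L^1(dx)$, this equals
\[
j(x)=H(F(x))-\E[H(F(x-X))],
\]
which is the density of $X_e$ plus an independent variable with cdf $H(F)$. These densities are tight under $\langle\cdot\rangle$. The function $J'(x-q_\phi(u))$ is bounded, and it is uniformly continuous for $u\in[0,1]$ and $x$ in a compact set. We may therefore replace $u$ by $F(x)$ in the inner integral. Up to an error whose absolute value has vanishing $\langle\cdot\rangle$-mean, we obtain $\cL\cE=-\cD(F^\circ)$, where
\[
\cD(F)=\int_0^1J'(q-q_\phi)\,du-\int_\R J'(z_F(x))\,j(x)\,dx .
\]
Thus $\langle e^{-\cE}\cD(F^\circ)\rangle\to0$.

\emph{Step 2: the sign of $\cD$.} For $z\in\R$ let
\[
S_z=\{x:z_F(x)>z\}=\{x:\phi(x-z)>F(x)\},\qquad g_z(x)=H(\phi(x-z))-H(F(x)).
\]
Then $g_z\in L^1$, and $S_z=\{g_z>0\}$. The substitution $u=\phi(x-z)$ gives
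\[
\int_0^1\one\{q(u)-q_\phi(u)>z\}\,du=\int_{S_z}\phi'(x-z)\,dx .
\]
Using $J'(y)=\int J''(z)\one\{y>z\}\,dz$ and \eqref{eq:dphi}, we find
\begin{align*}
\cD(F)&=\int_\R J''(z)\int_{S_z}\bigl(g_z(x)-\E[g_z(x-X)]\bigr)\,dx\,dz\\
&=\int_\R J''(z)\int_\R|g_z(x)|\;\P\bigl(\one_{S_z}(x)\ne\one_{S_z}(x+X)\bigr)\,dx\,dz\ \ge0 .
\end{align*}

\emph{Step 3: passing to the limit.} Suppose $F_n\to F$ weakly. Then $|g_z(x)|\,\one\{\one_{S_z}(x)\ne\one_{S_z}(x+X)\}$ converges for almost every $(z,x,X)$. So $\cD$ is lower semicontinuous by Fatou's lemma. Also $\cE$ is finite and continuous for the Wasserstein-1 metric. It follows that every limit $F$ of $F^\circ$ has $\cD(F)=0$ almost surely.

We have $J''>0$, and $g_z(x)\ne0$ unless $z=z_F(x)$. So $\cD(F)=0$ forces $z_F(x+X)=z_F(x)$ for almost every $(x,X)$. The a.e.\ periods of $z_F$ form a closed subgroup of $\R$, which therefore contains the support of $X$. This subgroup is $\R$ if $h=0$, and it contains $h\Z$ if $h>0$. Finally, $z_F$ is finite a.e. Otherwise $F$ would be identically $0$, or identically $1$, along a two-sided infinite arithmetic progression.
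\end{proof}

\end{document}
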